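\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rp}{\mathcal{R}^{\perp}}
\newcommand{\scr}{s_{\rm c}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Periodic solutions of the quasi-geostrophic equation]
{Time periodic solutions of the supercritical quasi-geostrophic equation:
a counterexample and a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Fujii asserts that the $2$D quasi-geostrophic equation with
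supercritical dissipation has a unique small time periodic solution whenever
the periodic force is small in $\dot B^0_{r,\infty}$. We show that this is
false as stated, and give a short proof of a corrected theorem for all the
original exponents. The correction requires the linear equation to have a
periodic solution in $L^p$, and lets the smallness threshold depend on its
size. Neither change can be dropped. If the force has zero time mean and
$r<p$, the original statement follows unchanged. The proof rests on one energy
inequality, one commutator identity and the Hahn--Banach theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This note concerns the forced quasi-geostrophic equation
\begin{equation}\label{QG}
\begin{cases}
\partial_t\theta+\Lambda^{\alpha}\theta+u\cdot\nabla\theta=F,
   &\quad t>0,\ x\in\R^2,\\
u=\Rp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta),
   &\quad t\ge0,\ x\in\R^2,\\
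\theta(0,x)=\theta_0(x), &\quad x\in\R^2.
\end{cases}
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, the $\mathcal R_k=\partial_k\Lambda^{-1}$ are the
Riesz transforms, and $F$ has period $T>0$ in time. We look for $\theta_0$ such
that $\theta$ has the same period, and we regard periodic functions as
functions on $\T=\R/T\Z$. The dissipation is supercritical, that is,
$\alpha<1$.

We begin with earlier work. For $F=0$, small data in scaling critical spaces
give global solutions, as shown by Chae--Lee \cite{CL}, Miura \cite{Miura} and
Chen--Miao--Zhang \cite{CMZ}. The critical regularity on the $L^p$ scale is
\[
\scr:=1+\frac2p-\alpha .
\]
These authors use frequency localized energy estimates, because the Duhamel
formula loses a derivative that $\Lambda^\alpha$ cannot restore. For small
stationary forces, Fujii \cite{F2} constructed solutions in critical
$L^2$-Sobolev spaces, under an auxiliary condition on the low frequencies of
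the force.

The periodic problem was taken up in \cite{F1}. Theorem 1.1 of that paper makes
the following assertion. Let $T>0$, $2/3<\alpha<1$,
$2/(2\alpha-1)<r\le p<4/\alpha$ and $1\le q<\infty$. Then there are
$\delta,K>0$ such that, for every $F\in C(\T;\dot B^0_{r,\infty})$ with
\[
N:=\sup_t\|F(t)\|_{\dot B^0_{r,\infty}}\le\delta ,
\]
there is exactly one pair $(\theta_0,\theta)$ for which $\theta$ is a
$T$-periodic solution of \eqref{QG} and
\begin{equation}\label{class}
\theta\in BC([0,\infty);B^{\scr}_{p,q}(\R^2)),\qquad
\|\theta\|_{\widetilde L^\infty(0,\infty;\dot B^{\scr}_{p,q})}\le K .
\end{equation}

\emph{This assertion is false for every admissible choice of exponents}, so it
cannot be proved as it stands. The space $\dot B^0_{r,\infty}$ gives too little
control of the low frequencies of $F$. We identify the missing hypothesis and
prove the corrected statement. Throughout, we assume only that
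\begin{equation}\label{exp}
\frac12<\alpha<1,\qquad \frac{2}{2\alpha-1}<r\le p<\infty,\qquad
1\le q\le\infty ,
\end{equation}
which includes the range above. We put
\[
s:=\alpha-\frac2r+\frac2p,\qquad \kappa:=s-\scr=2\alpha-1-\frac2r ,
\]
so that $2/p<\scr<s\le\alpha<1$. The missing hypothesis is
\begin{equation}\tag{H}\label{H}
\partial_t\Theta+\Lambda^\alpha\Theta=F\quad\text{has a solution }
\Theta\in C(\T;L^p(\R^2)).
\end{equation}
When it holds, $\Theta$ is unique by Lemma \ref{l:energy} below, and we write
$M:=\sup_t\|\Theta(t)\|_{L^p}$.

\begin{thm}\label{t:main}
Assume \eqref{exp}. There are $\delta,K>0$, depending only on $\alpha,p,r$,
with the following property. Let $T>0$, and let
$F\in C(\T;\dot B^0_{r,\infty})$ satisfy \eqref{H} and
\begin{equation}\label{small}
N^{\scr/s}M^{\kappa/s}\le\delta .
\end{equation}
Then there is exactly one pair $(\theta_0,\theta)$ such that
$\theta_0\in B^{\scr}_{p,q}(\R^2)$ and $\theta$ is a $T$-periodic solution of
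\eqref{QG} satisfying \eqref{class}.
\end{thm}

Condition \eqref{small} asks that $N$ be small, with a threshold depending on
$M$. The next theorem disproves the original assertion. It also shows that
neither \eqref{H} nor the dependence on $M$ can be removed.

\begin{thm}\label{t:neg}
Assume \eqref{exp} and let $T>0$.
\begin{itemize}
\item[(1)] For every $c\ne0$, the force $F=c(1+|x|^2)^{-\alpha/2}$ belongs to
$L^r\subset\dot B^0_{r,\infty}$, and \eqref{QG} has no solution in
$L^\infty(\T;L^p)$.
\item[(2)] If $F\in C(\T;\dot B^0_{r,\infty})$ and \eqref{QG} has a solution in
$C(\T;B^{\scr}_{p,q})$, of any size, then \eqref{H} holds.
\item[(3)] For any $\delta,K>0$ there is a time independent Schwartz force which
satisfies \eqref{H} and $N\le\delta$, but for which \eqref{QG} does not have
exactly one $T$-periodic solution satisfying \eqref{class}.
\end{itemize}
\end{thm}

In one natural case the original assertion needs no change.

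\begin{cor}\label{c:mean}
Assume \eqref{exp} and $r<p$. There is $\delta'=\delta'(\alpha,p,r)>0$ such that
the conclusion of Theorem \ref{t:main} holds for all
$F\in C(\T;\dot B^0_{r,\infty})$ with $\int_0^TF\,dt=0$ and
$N\le\delta'T^{-\kappa/\alpha}$.
\end{cor}

\begin{rem}\label{r:1}
\leavevmode
\begin{itemize}
\item[(1)] Fix $F\in C(\T;\dot B^0_{r,\infty})$. By Theorems \ref{t:main} and
\ref{t:neg}\,(2), the force $cF$ has a periodic solution satisfying
\eqref{class} for all small $c$ if and only if \eqref{H} holds. We do not claim
that \eqref{small} is necessary for each individual force.
\item[(2)] Hypothesis \eqref{H} is easy to test. By \eqref{Thetaj}, it holds with
$M\le C\|F\|_{\widetilde L^\infty(\T;\dot B^{-\alpha}_{p,1})}$ whenever this norm
is finite. If $r<p$, the proof of Corollary \ref{c:mean} shows that it holds
exactly when the time mean of $F$ belongs to $\Lambda^\alpha L^p$.
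\item[(3)] The gap in \cite{F1} is the bound
\[
\sum_{j\in\Z}\int_0^T2^{\beta j}e^{-\lambda2^{\alpha j}(T-\tau)}\,d\tau
\le CT^{1-\beta/\alpha}.
\]
It is stated there for all $\beta<\alpha$, but the sum diverges for
$\beta\le0$. The proof of \cite[Lemma 3.1]{F1} uses it with $\beta=-s<0$.
\end{itemize}
\end{rem}

Let us describe the method. The natural iteration solves a linear periodic
transport-diffusion equation at each step. In \cite{F1} this linear problem is
regarded as the obstacle. It is bypassed by iterating the initial datum together
with the solution, following an idea of Geissert--Hieber--Nguyen \cite{GHN}.
That requires a series for the initial datum and bilinear estimates involving
the semigroup. We solve the linear problem directly. After adding a damping
term, its adjoint is bounded below, so the Hahn--Banach theorem gives a periodic
solution. Periodicity also removes the initial term from the energy estimate, so
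each dyadic block gains $\alpha$ derivatives, as in an elliptic equation. Since
$s<1$, all commutators are controlled by first differences. We use no
paraproducts, no theory of the initial value problem, and no lemma of \cite{F1}.

The individual tools are known. Positivity of $\Lambda^\alpha$ in $L^p$ is due
to C\'ordoba--C\'ordoba \cite{CC}, and its frequency localized form to Wu
\cite{Wu} and Chen--Miao--Zhang \cite{CMZ}. Our proof of the latter applies to
the kernel of $\Lambda^\alpha$ an idea that Li \cite{Li} applied to the heat
kernel. The commutator identity is a form of that of Constantin--E--Titi
\cite{CET}. Existence by duality is classical, and so is contraction in a weak
norm on a ball of a strong norm \cite{Kato}. The closest scheme we know is the
stationary $L^2$ argument of \cite{F2}, where a truncated linear problem is
solved by the Lax--Milgram theorem. Treating the time mean separately is
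standard for periodic flows; see \cite{Kyed}.

Section \ref{s2} fixes notation and proves the two basic estimates.
Section \ref{s3} contains the proofs of the results above. Constants $C$ depend
at most on $\alpha,p,r$ and on the displayed indices, and never on $T$ or $q$.
All functions are real valued.

\section{Preliminaries}\label{s2}

Fix a radial $\varphi_0\in\mathscr S(\R^2)$ such that $\widehat\varphi_0\ge0$ is
supported in $\{1/2\le|\xi|\le2\}$ and
$\sum_{j\in\Z}\widehat\varphi_0(2^{-j}\xi)=1$ for $\xi\neq0$. Set
\[
\varphi_j=2^{2j}\varphi_0(2^j\cdot),\qquad \Delta_jf=\varphi_j*f,\qquad
S=\sum_{j\le0}\Delta_j,\qquad P_n=\sum_{|j|\le n}\Delta_j .
\]
The operators $S$ and $P_n$ are uniformly bounded on $L^p$, and $P_nf\to f$ in
$L^p$. We use freely the Bernstein inequalities \cite[Chapter 2]{BCD}: for
$1\le\rho\le\rho'\le\infty$ and $\widehat f$ supported in
$\{2^{j-1}\le|\xi|\le2^{j+1}\}$,
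\[
\|f\|_{L^{\rho'}}+2^{-j}\|\nabla f\|_{L^{\rho'}}
+2^{-\alpha j}\|\Lambda^\alpha f\|_{L^{\rho'}}
\le C2^{(2/\rho-2/\rho')j}\|f\|_{L^\rho}.
\]
For functions on $\T\times\R^2$, write $D_yf(t,x)=f(t,x-y)-f(t,x)$ and
\begin{gather*}
|f|_\rho=\|f\|_{L^\infty(\T;L^\rho)},\qquad
[f]_{m,\rho}=\sup_{y\ne0}\frac{|D_yf|_\rho}{|y|^m}\quad(0\le m<1),\\
[f]_m=[f]_{m,p},\qquad \|f\|_X=|f|_p+[f]_s .
\end{gather*}
The norms of $\dot B^m_{p,q}$ and of $\widetilde L^\infty(\T;\dot B^m_{p,q})$ are
the $\ell^q(\Z)$ norms of $2^{mj}\|\Delta_jf\|_{L^p}$ and of
$2^{mj}|\Delta_jf|_p$, and $B^m_{p,q}=\dot B^m_{p,q}\cap L^p$ for $m>0$.
As usual, $F\in\dot B^0_{r,\infty}$ is identified with
$\sum_j\Delta_jF\in\mathscr S'$. Bernstein's inequality gives
\begin{equation}\label{Fj}
|\Delta_jF|_p\le C2^{(\alpha-s)j}N\qquad(j\in\Z).
\end{equation}

For $f\in L^\infty(\T;L^p)$ and $0<m<1$ we have the standard relations
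\begin{gather}
[f]_m\simeq\sup_{j\in\Z}2^{mj}|\Delta_jf|_p,\qquad
|f|_p+[f]_m\simeq|Sf|_p+\sup_{j\ge1}2^{mj}|\Delta_jf|_p,\label{equiv}\\
[f]_{m-2/p,\infty}\le C[f]_m,\qquad |f|_\infty\le C(|f|_p+[f]_m)
\qquad\text{if }m>2/p.\label{embed}
\end{gather}
They follow by summing geometric series from Bernstein's inequality,
$\Delta_jf=\int\varphi_j(y)D_yf\,dy$ and
$|D_y\Delta_jf|_\rho\le C\min\{1,2^j|y|\}|\Delta_jf|_\rho$.
Directly from the definition, $[f]_m\le2|f|_p+[f]_{m'}$ for $m\le m'$.
The operator $\Rp$ is bounded on $L^p$ and commutes with $D_y$, so it is bounded
for $|\cdot|_p$ and for $[\,\cdot\,]_m$. Both quantities are lower semicontinuous
for weak-$*$ convergence in $L^\infty(\T;L^p)=L^1(\T;L^{p'})^*$.

Equations are understood in the sense of distributions, with test functions in
$C^\infty(\T;\mathscr S)$ and with $u\cdot\nabla\theta=\dv(u\theta)$.

Our first lemma is the periodic energy estimate.

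\begin{lemm}\label{l:energy}
Let $1<\rho<\infty$ and $\varepsilon\ge0$, and let $v$ be a bounded divergence
free vector field on $\T\times\R^2$. Suppose that $f$, $\partial_tf$ and
$\nabla f$ belong to $L^\infty(\T;L^\rho)$, and put
$g=(\partial_t+v\cdot\nabla+\Lambda^\alpha+\varepsilon)f$.
\begin{itemize}
\item[(1)] We have $\varepsilon\|f\|_{L^1(\T;L^\rho)}\le\|g\|_{L^1(\T;L^\rho)}$.
\item[(2)] If $\widehat f(t)$ vanishes on $\{|\xi|<2^{j-1}\}$ for all $t$, then
$|f|_\rho\le C2^{-\alpha j}|g|_\rho$, with $C=C(\alpha)$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $f^*=|f|^{\rho-2}f$ and $h(t)=\|f(t)\|_{L^\rho}$. Recall that
\[
\Lambda^\alpha f=-c_\alpha\int_{\R^2}\frac{D_yf}{|y|^{2+\alpha}}\,dy,
\qquad c_\alpha>0 .
\]
The integral converges absolutely in $L^\rho$ because $\alpha<1$. H\"older's
inequality gives $-\langle D_yf,f^*\rangle\ge0$. Hence, for every $k\in L^1$ with
$k(y)\le c_\alpha|y|^{-2-\alpha}$,
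\[
\langle\Lambda^\alpha f,f^*\rangle
\ge-\int k(y)\langle D_yf,f^*\rangle\,dy
=\mu h^\rho-\langle k*f,f^*\rangle,\qquad \mu:=\int k\,dy .
\]
For (1), take $k=0$. For (2), fix $k_0\in\mathscr S$ with $\int k_0>0$ and with
$\widehat k_0$ supported in $\{|\xi|\le1/4\}$. After multiplying it by a small
constant, $k_0\le c_\alpha|y|^{-2-\alpha}$. Take
$k=2^{(2+\alpha)j}k_0(2^j\cdot)$, for which $\mu=2^{\alpha j}\int k_0$. In both
cases $k*f=0$.

Since $\dv v=0$ and $|f|^\rho\in W^{1,1}(\R^2)$, we have
$\langle v\cdot\nabla f,f^*\rangle=0$. Pairing $g$ with $f^*$ shows that the
Lipschitz function $h$ satisfies
\begin{equation}\label{ode}
h'+(\varepsilon+\mu)h\le\|g(t)\|_{L^\rho}\qquad\text{for a.e. }t .
\end{equation}
(At a zero of $h$ where $h'$ exists, $h'=0$.) Integration over $\T$ gives (1).
In case (2), we get $h(t)\le e^{-\mu\tau}h(t-\tau)+\mu^{-1}|g|_\rho$ for all
$\tau>0$, and we let $\tau\to\infty$.
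\end{proof}

Suppose that $\theta\in L^\infty(\T;L^p)$ solves one of the equations below with
a bounded drift. Then the equation shows that
$\partial_t\Delta_j\theta\in L^\infty(\T;L^p)$. Thus
$\Delta_j\theta\in C(\T;L^p)$, and Lemma \ref{l:energy}\,(2) applies to it.
Localizing the equation produces the commutator
\[
Q_j(v,f):=\Delta_j\dv(vf)-v\cdot\nabla\Delta_jf .
\]

\begin{lemm}\label{l:comm}
Let $v\in L^\infty(\T\times\R^2)$ be divergence free and let
$f\in L^\infty(\T;L^p)$. If $0\le a,b<1$ and $1/\rho=1/\rho_1+1/\rho_2\le1$, then
\[
|Q_j(v,f)|_\rho\le C2^{(1-a-b)j}[v]_{a,\rho_1}[f]_{b,\rho_2}\qquad(j\in\Z).
\]
\end{lemm}

\begin{proof}
Expanding the product and using $\dv v=0$ and $\int\nabla\varphi_j=0$, we find
\[
Q_j(v,f)=\int_{\R^2}\nabla\varphi_j(y)\cdot D_yv\;D_yf\,dy .
\]
Now apply H\"older's inequality and
$\int|\nabla\varphi_j(y)||y|^{a+b}dy=C2^{(1-a-b)j}$.
\end{proof}

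\section{Proof of Main Results}\label{s3}

We shall obtain the solution as a fixed point of the map $\eta\mapsto\theta$
defined by the linear periodic problem
\begin{equation}\label{lin}
\partial_t\theta+\Lambda^\alpha\theta+\dv(v\theta)=F
\quad\text{on }\T\times\R^2,\qquad v=\Rp\eta .
\end{equation}

\begin{lemm}\label{l:lin}
There is $C_1>0$ such that, if $F\in C(\T;\dot B^0_{r,\infty})$ satisfies
\eqref{H} and $\|\eta\|_X\le1/(2C_1)$, then \eqref{lin} has a solution with
$\|\theta\|_X\le2C_1(M+N)$.
\end{lemm}

\begin{proof}
By \eqref{embed} and the identity $s-2/p=1-\alpha+\kappa$,
\[
|v|_\infty+[v]_{1-\alpha+\kappa,\infty}\le C\|\eta\|_X .
\]

\emph{Step 1: a damped problem.} For $n\ge1$, set $\varepsilon=1/n$ and
\[
f_n:=P_n(F+\varepsilon\Theta)=(\partial_t+\Lambda^\alpha+\varepsilon)P_n\Theta
\in L^\infty(\T;L^p).
\]
Let $L^*=-\partial_t-v\cdot\nabla+\Lambda^\alpha+\varepsilon$. By
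Lemma \ref{l:energy}\,(1) with time reversed, every test function $\phi$
satisfies
\[
|\langle f_n,\phi\rangle|\le|f_n|_p\|\phi\|_{L^1(\T;L^{p'})}
\le n|f_n|_p\|L^*\phi\|_{L^1(\T;L^{p'})} .
\]
So $L^*\phi\mapsto\langle f_n,\phi\rangle$ is a well defined bounded functional on
a subspace of $L^1(\T;L^{p'})$. By the Hahn--Banach theorem it is represented by
some $\theta_n\in L^\infty(\T;L^p)$. This means that
\begin{equation}\label{damped}
(\partial_t+\Lambda^\alpha+\varepsilon)\theta_n+\dv(v\theta_n)=f_n .
\end{equation}

\emph{Step 2: low frequencies.} We have
$(\partial_t+\Lambda^\alpha+\varepsilon)(\theta_n-P_n\Theta)=-\dv(v\theta_n)$.
Lemma \ref{l:energy}\,(2) with zero drift gives
\begin{equation}\label{low}
|\Delta_j(\theta_n-P_n\Theta)|_p\le C2^{(1-\alpha)j}|v|_\infty|\theta_n|_p .
\end{equation}
As $\alpha<1$, we may sum over $j\le0$ and obtain
\begin{equation}\label{low2}
|S\theta_n|_p\le CM+C\|\eta\|_X|\theta_n|_p .
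\end{equation}

\emph{Step 3: high frequencies.} Let $j\ge1$. Then
\[
(\partial_t+v\cdot\nabla+\Lambda^\alpha+\varepsilon)\Delta_j\theta_n
=\Delta_jf_n-Q_j(v,\theta_n),
\]
and $|\Delta_jf_n|_p\le C2^{(\alpha-s)j}(M+N)$ by \eqref{Fj} and $s\le\alpha$.
Lemmas \ref{l:energy}\,(2) and \ref{l:comm} yield, for $0\le m\le s$,
\begin{equation}\label{high}
|\Delta_j\theta_n|_p\le C2^{-sj}(M+N)+C2^{-(m+\kappa)j}\|\eta\|_X[\theta_n]_m .
\end{equation}
By \eqref{equiv}, if $[\theta_n]_m$ is finite, then so is
$[\theta_n]_{\min\{m+\kappa,s\}}$. Starting from
$[\theta_n]_0\le2|\theta_n|_p$, we reach $\|\theta_n\|_X<\infty$ in finitely many
steps. Now \eqref{equiv}, \eqref{low2} and \eqref{high} with $m=s$ give
\[
\|\theta_n\|_X\le C_1(M+N)+C_1\|\eta\|_X\|\theta_n\|_X
\]
with $C_1=C_1(\alpha,p,r)$. Hence $\|\theta_n\|_X\le2C_1(M+N)$.

A subsequence of $\theta_n$ converges weakly-$*$ in $L^\infty(\T;L^p)$, and its
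limit $\theta$ obeys the same bound. Since \eqref{damped} is linear and
$f_n\to F$ as distributions, $\theta$ solves \eqref{lin}.
\end{proof}

The next estimate gives both the contraction property and uniqueness. We put
$\sigma=1/p$, so that $0<\sigma<2/p<\scr$.

\begin{lemm}\label{l:diff}
There is $C_2>0$ with the following property. Let $(\eta,\theta)$ and
$(\widetilde\eta,\widetilde\theta)$ satisfy \eqref{lin} with the same $F$, and
let $|\cdot|_p+[\,\cdot\,]_{\scr}$ be finite for all four functions. Then
\[
[\theta-\widetilde\theta]_\sigma
\le C_2[\widetilde\eta]_{\scr}[\theta-\widetilde\theta]_\sigma
+C_2[\theta]_{\scr}[\eta-\widetilde\eta]_\sigma ,
\]
and all terms are finite.
\end{lemm}

\begin{proof}
Finiteness follows from $\sigma<\scr$. Put $w=\theta-\widetilde\theta$,
$\widetilde v=\Rp\widetilde\eta$ and $z=\Rp(\eta-\widetilde\eta)$. The fields
$\widetilde v$ and $z$ are bounded by \eqref{embed}, and
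\[
(\partial_t+\widetilde v\cdot\nabla+\Lambda^\alpha)\Delta_jw
=-Q_j(\widetilde v,w)-Q_j(z,\theta)-z\cdot\nabla\Delta_j\theta .
\]
Since $\scr-2/p=1-\alpha$, Lemma \ref{l:comm} and \eqref{embed} give
\[
|Q_j(\widetilde v,w)|_p+|Q_j(z,\theta)|_p
\le C2^{(\alpha-\sigma)j}
\bigl([\widetilde v]_{\scr}[w]_\sigma+[z]_\sigma[\theta]_{\scr}\bigr).
\]
For the last term, we split $z$ at frequency $2^j$:
\begin{align*}
|z\cdot\nabla\Delta_j\theta|_p
&\le\sum_{k\le j}|\Delta_kz|_\infty|\nabla\Delta_j\theta|_p
+\sum_{k>j}|\Delta_kz|_p|\nabla\Delta_j\theta|_\infty\\
&\le C[z]_\sigma[\theta]_{\scr}
\Bigl(\sum_{k\le j}2^{(2/p-\sigma)k}2^{(\alpha-2/p)j}
+\sum_{k>j}2^{-\sigma k}2^{\alpha j}\Bigr)\\
&\le C2^{(\alpha-\sigma)j}[z]_\sigma[\theta]_{\scr}.
\end{align*}
Apply Lemma \ref{l:energy}\,(2), multiply by $2^{\sigma j}$, and take the
supremum over $j\in\Z$. The claim follows from \eqref{equiv}.
\end{proof}

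\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Uniqueness.} By \eqref{equiv}, condition \eqref{class} implies
$[\theta]_{\scr}\le C_3K$ for some $C_3=C_3(\alpha,p)$. Fix $K=1/(4C_2C_3)$. For
two periodic solutions satisfying \eqref{class}, Lemma \ref{l:diff} with
$\eta=\theta$ and $\widetilde\eta=\widetilde\theta$ gives
$[\theta-\widetilde\theta]_\sigma\le\frac12[\theta-\widetilde\theta]_\sigma$.
Thus $\theta-\widetilde\theta$ is constant in $x$. It belongs to $L^p$, so it
vanishes. In particular the initial data agree.

\emph{Normalization.} If $F=0$, take $\theta=0$. Otherwise $M,N>0$. For
$\lambda\in2^{\Z}$, the scaling
\[
\theta\mapsto\lambda^{\alpha-1}\theta(\lambda^\alpha t,\lambda x),\qquad
F\mapsto\lambda^{2\alpha-1}F(\lambda^\alpha t,\lambda x)
\]
preserves \eqref{QG}, \eqref{class} and \eqref{H}. It replaces $(T,M,N)$ by
$(\lambda^{-\alpha}T,\lambda^{-\scr}M,\lambda^\kappa N)$. Choose $\lambda$ with
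$\lambda^s\le M/N<(2\lambda)^s$. Then \eqref{small} gives
$\lambda^\kappa N\le\delta$ and $\lambda^{-\scr}M\le2\delta$. Our constants do not
depend on the period, so we may assume that $M+N\le3\delta$.

\emph{Existence.} Let $R=6C_1\delta$, with $\delta$ so small that
$R\le1/(2C_1)$ and $2R\le1/(3C_2)$. Give the ball
$\mathcal B=\{\|\eta\|_X\le R\}$ the metric
$d(\eta,\widetilde\eta)=[\eta-\widetilde\eta]_\sigma$. This space is complete.
Indeed, a Cauchy sequence $\eta_n$ has a weak-$*$ cluster point
$\eta\in\mathcal B$, and lower semicontinuity gives
$d(\eta_n,\eta)\le\limsup_{k}d(\eta_n,\eta_k)\to0$.

For $\eta\in\mathcal B$, let $\Phi(\eta)\in\mathcal B$ be a solution provided by
Lemma \ref{l:lin}. On $\mathcal B$ we have $[\,\cdot\,]_{\scr}\le2R\le1/(3C_2)$,
so Lemma \ref{l:diff} gives
\[
d(\Phi(\eta),\Phi(\widetilde\eta))\le\tfrac12\,d(\eta,\widetilde\eta).
\]
The fixed point $\theta$ of $\Phi$ is a periodic solution of the equation in
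\eqref{QG}.

\emph{Verification of \eqref{class}.} As in \eqref{low},
$|\Delta_j(\theta-\Theta)|_p\le C2^{(1-\alpha)j}|u|_\infty|\theta|_p$. Also
$|\Delta_j\theta|_p\le CR\min\{1,2^{-sj}\}$. Therefore the two series in
\[
\theta=S\Theta+\sum_{j\le0}\Delta_j(\theta-\Theta)+\sum_{j\ge1}\Delta_j\theta
\]
converge absolutely in $C(\T;L^p)$. Moreover, since $0<\scr<s$,
\[
\sum_{j\in\Z}2^{\scr j}|\Delta_j\theta|_p\le CR\le K
\]
after a last decrease of $\delta$. Each $\Delta_j\theta$ is continuous in time,
so $\theta\in C(\T;B^{\scr}_{p,1})$, and \eqref{class} holds for every $q$.
We set $\theta_0=\theta(0)$.
\end{proof}

For the remaining proofs we need the dyadic pieces of the linear solution. The
inequality \eqref{ode} is local in time. With $v=0$, $\varepsilon=0$ and $g=0$ it
gives $\|e^{-\tau\Lambda^\alpha}\Delta_jf\|_{L^p}
\le e^{-2^{\alpha j}\tau/C}\|\Delta_jf\|_{L^p}$. Hence, for every
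$F\in C(\T;\dot B^0_{r,\infty})$, the function
\[
\Theta_j(t):=\int_0^\infty e^{-\tau\Lambda^\alpha}\Delta_jF(t-\tau)\,d\tau
\]
belongs to $C(\T;L^p)$, solves $(\partial_t+\Lambda^\alpha)\Theta_j=\Delta_jF$,
and satisfies
\begin{equation}\label{Thetaj}
|\Theta_j|_p\le C2^{-\alpha j}|\Delta_jF|_p\le C2^{-sj}N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:neg}]
If $F$ is independent of time, averaging the equation over a period gives
\begin{equation}\label{avg}
\Delta_jF=\frac1T\int_0^T
\bigl(\Lambda^\alpha\Delta_j\theta+\Delta_j\dv(u\theta)\bigr)\,dt .
\end{equation}

(1) We have $F\in L^r$ because $\alpha r>2\alpha/(2\alpha-1)>2$. Suppose that
$\theta\in L^\infty(\T;L^p)$ is a solution. Then
$|u\theta|_{p/2}\le C|\theta|_p^2$, so \eqref{avg} and Bernstein's inequality give
\[
\|\Delta_jF\|_{L^\infty}
\le C2^{(\alpha+2/p)j}|\theta|_p+C2^{(1+4/p)j}|\theta|_p^2=o(2^{\alpha j})
\qquad(j\to-\infty).
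\]
On the other hand, dominated convergence shows that, as $j\to-\infty$,
\[
2^{-\alpha j}\Delta_jF(0)
=c\int\frac{\varphi_0(y)}{(2^{2j}+|y|^2)^{\alpha/2}}\,dy
\longrightarrow c\int\frac{\varphi_0(y)}{|y|^{\alpha}}\,dy .
\]
The last integral is a positive multiple of
$\int\widehat\varphi_0(\xi)|\xi|^{\alpha-2}d\xi>0$. This is a contradiction.

(2) The velocity is bounded by \eqref{embed}. Since
$(\partial_t+\Lambda^\alpha)(\Theta_j-\Delta_j\theta)=\Delta_j\dv(u\theta)$,
Lemma \ref{l:energy}\,(2) gives
$|\Theta_j-\Delta_j\theta|_p\le C2^{(1-\alpha)j}|u|_\infty|\theta|_p$.
Together with \eqref{Thetaj}, this shows that
\[
\Theta:=S\theta+\sum_{j\le0}(\Theta_j-\Delta_j\theta)+\sum_{j\ge1}\Theta_j
\]
belongs to $C(\T;L^p)$. It is the distributional limit of
$\sum_{|j|\le n}\Theta_j$, so \eqref{H} holds.

(3) Let $F(x)=a2^{2j/r}\varphi_0(2^jx)$. The norm $\|F\|_{L^r}$ does not depend
on $j$, so we can fix $a>0$ such that $N\le\delta$ for all $j$. Hypothesis
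\eqref{H} holds with $\Theta=\Lambda^{-\alpha}F\in\mathscr S$. Suppose that exactly
one periodic solution satisfies \eqref{class}. Since $\theta(t,-x)$ is also such
a solution, $\theta$ is even in $x$. Thus $\nabla\Delta_j\theta(t,0)=0$, and
$\Delta_j\dv(u\theta)=Q_j(u,\theta)$ at $x=0$. By \eqref{embed},
$[u]_{1-\alpha,\infty}+[\theta]_{1-\alpha,\infty}\le CK$. Evaluating \eqref{avg}
at $x=0$ and using Lemma \ref{l:comm}, we obtain
\[
a2^{2j/r}\|\varphi_0\|_{L^2}^2=\Delta_jF(0)
\le|\Lambda^\alpha\Delta_j\theta|_\infty+|Q_j(u,\theta)|_\infty
\le C(K+K^2)2^{(2\alpha-1)j}.
\]
Hence $a\le C(K+K^2)2^{\kappa j}$, which fails when $j$ is sufficiently negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mean}]
As $F$ has zero mean, $G_j(t)=\int_0^t\Delta_jF\,d\tau$ is periodic, and
$|G_j|_p\le T|\Delta_jF|_p$. Since
$(\partial_t+\Lambda^\alpha)(\Theta_j-G_j)=-\Lambda^\alpha G_j$,
Lemma \ref{l:energy}\,(2) gives $|\Theta_j|_p\le C|G_j|_p$. We combine this with
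\eqref{Fj} and \eqref{Thetaj}. The assumption $r<p$ means that $s<\alpha$, so
\[
\sum_{j\in\Z}|\Theta_j|_p
\le CN\sum_{j\in\Z}\min\{T,2^{-\alpha j}\}\,2^{(\alpha-s)j}
\le CT^{s/\alpha}N .
\]
Thus \eqref{H} holds with $\Theta=\sum_j\Theta_j$, and
$N^{\scr/s}M^{\kappa/s}\le CT^{\kappa/\alpha}N\le C\delta'$.
Theorem \ref{t:main} applies when $\delta'$ is small.
\end{proof}

\end{document}
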